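# Homogeneous round CAT(1) spaces and the continuum threshold for buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagano constructed $n$-dimensional CAT(1) spaces in which any two points lie in a unit $n$-sphere, but which are not buildings. We construct such spaces that are in addition two-point homogeneous, universal for separable spaces, and of cardinality continuum. This size is optimal: an $n$-dimensional CAT(1) space with the sphere property is a building as soon as one nonempty open subset has density less than the continuum. The proof rests on a structure theorem for geodesically complete CAT($\kappa$) spaces that does not assume local compactness.

## 1. Introduction

### Conventions

CAT($\kappa$) spaces are complete and nonempty, and $\dim$ is Kleiner's geometric dimension. Let $M^n_\kappa$ be the model space of curvature $\kappa$, and let $D\in(0,\infty]$ be its diameter. A subset is *convex* if it contains the geodesic between any two of its points at distance less than $D$. A space is *geodesically complete* if every nonconstant geodesic segment extends to a local geodesic defined on $\mathbb R$.

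The *density* of a space is the least cardinality of a dense subset, and $\mathfrak c=2^{\aleph_0}$. A set is *separated* if the distances between its distinct points have a positive lower bound. A space is *two-point homogeneous* if its isometry group is transitive on the ordered pairs at each given distance.

Following [N], for $n\ge1$ a CAT(1) space is *$n$-round* if any two points lie in an isometric copy of the unit sphere $\mathbb S^n$. It is *$n$-rolling* if it has a pair of antipodes (points at distance $\ge\pi$) and every such pair lies in a copy of $\mathbb S^n$. An $n$-round space is $n$-rolling and geodesically complete.

### Previous results

**Existence.** Nagano [N, Theorem 1.1] proved that any family $(X_\lambda)$ of CAT(1) spaces of diameter $\le\pi$ embeds isometrically in an $n$-round space of dimension $\max\{n,\sup\dim X_\lambda\}$ without manifold points. In particular, an $n$-round space of dimension $n$ need not be a building. His theorem asserts no symmetry and does not address how small such a space can be.

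Highly symmetric free or universal constructions are known in low dimensions. They include generalized polygons (Tits [T2], Tent [Te]), universal real trees (see [DP]), and two-dimensional affine buildings (Berenstein–Kapovich [BK]). On the other hand, Tits [T1] classified the connected locally compact two-point homogeneous spaces. Lebedeva and Petrunin [LP] proved that a length space in which *all* isometries between subsets extend is a classical space of constant curvature or a universal tree of finite valence.

**Rigidity.** Balser and Lytchak [BL, Theorem 1.6] proved that an $n$-rolling space of dimension $n$ is a spherical building if it contains a nonempty relatively compact open set. Stadler [S, Theorem 3.1] proved a version for Tits boundaries under the same compactness hypothesis.

**Regularity.** For *locally compact*, separable, geodesically complete spaces with an upper curvature bound, Lytchak and Nagano [LN] proved density of manifold points, rectifiability, and equality of Hausdorff and topological dimension. Parts of this go back to Otsu and Tanoue.

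### New results

For $m\in\{1,2,\dots,\infty\}$, let $\mathcal C(\kappa,m)$ be the class of CAT($\kappa$) spaces of diameter $\le D$ and dimension $\le m$.

**Theorem A.** *Let $\tau$ be an infinite cardinal, and call a space small if its density is at most $\tau$. Let $(X_\lambda)$ be a family of at most $2^\tau$ members of $\mathcal C(\kappa,m)$, each of cardinality at most $2^\tau$. Then there is $Y\in\mathcal C(\kappa,m)$ with $\dim Y=m$ and $|Y|\le2^\tau$ such that:*

1. *Every $X_\lambda$, and every small member of $\mathcal C(\kappa,m)$, embeds isometrically in $Y$.*
2. *Every isometry between small closed convex subsets of $Y$ extends to an isometry of $Y$ onto itself.*
3. *Every isometric action of a group of cardinality $\le\tau$ on a small closed convex subset of $Y$ extends to an isometric action on $Y$.*
4. *For each finite $n$ with $1\le n\le m$, any two points of $Y$ lie in a copy of $M^n_\kappa$, and $\operatorname{Isom}(Y)$ is transitive on the isometric embeddings $M^n_\kappa\to Y$. Moreover, $Y$ is two-point homogeneous.*
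5. *No point of $Y$ has a compact neighbourhood. If $\kappa=1$, then $Y$ is neither a spherical building nor a nontrivial spherical join.*

Nagano's theorem follows by taking $\kappa=1$, $m=\max\{n,\sup\dim X_\lambda\}$ and $\tau$ large. For large $\tau$, the action of each $\operatorname{Isom}(X_\lambda)$ also extends to $Y$. Taking $\tau=\aleph_0$ gives examples of cardinality $\mathfrak c$. The next theorem shows that this cannot be improved. The continuum hypothesis is not assumed.

**Theorem B.** *Let $n\ge1$.*

1. *An $n$-rolling space of dimension $n$ that has a nonempty open subset of density $<\mathfrak c$ is a spherical building.*
2. *The least density of an $n$-round space of dimension $n$ that is not a building is exactly $\mathfrak c$. So is the least density of a finite-dimensional $n$-round space without manifold points.*
3. *A finite-dimensional two-point homogeneous CAT($\kappa$) space of density $<\mathfrak c$ is locally Euclidean.*

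Part 1 strengthens the Balser–Lytchak theorem, since relatively compact sets are separable. We deduce Theorem B from the first part of the following result, which extends basic conclusions of [LN] beyond locally compact spaces.

**Theorem C.** *Let $X$ be a geodesically complete CAT($\kappa$) space of dimension $n<\infty$.*

1. *Every nonempty open subset of $X$ contains a separated set of cardinality $\mathfrak c$, or a nonempty open set that is bi-Lipschitz homeomorphic to an open subset of $\mathbb R^k$ for some $0\le k\le n$.*
2. *If $X$ is separable, then it is a countable union of compact sets that embed bi-Lipschitzly in $\mathbb R^n$. In particular, its Hausdorff dimension is $n$.*

Finite dimension is necessary. The unit sphere of $\ell^2$ is separable, two-point homogeneous and $n$-round for all $n$, and it has no manifold points.

Finally, Stadler [S, Corollary B] proved the following for $n\ge2$. Suppose that a locally compact CAT(0) space has a cocompact isometry group, a periodic $n$-flat and no $(n+1)$-flat, and that each geodesic lies in an $n$-flat. Then it is a Riemannian symmetric space, a Euclidean building or a product. (A flat is *periodic* if some group of isometries of the space preserves it and acts geometrically on it.) Here local compactness cannot be replaced by finite dimension.

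**Corollary D.** *For every $n\ge2$ there is a two-point homogeneous CAT(0) space of dimension $n$ in which every geodesic lies in an $n$-flat and every $n$-flat is periodic, but which is not a Riemannian symmetric space, a Euclidean building or a nontrivial product.*

### Methods

The use of iterated Reshetnyak gluing comes from [N]. We combine it with amalgamation in the style of Fraïssé and Jónsson [J], and obtain completeness from a long chain instead of a final ultracompletion.

The distance coordinates in Theorem C are modelled on the strainer maps of [BGP, LN]. Local compactness is replaced by Lemmas 3–5. The Cantor scheme in Lemma 5 is the usual one from perfect set theorems for open graphs.

## 2. Quoted results

We use basic comparison geometry from [BH] and the following results.

* **(R)** Gluing a family of CAT($\kappa$) spaces along isometric copies of one complete CAT($\kappa$) space preserves the CAT($\kappa$) condition (Reshetnyak; [BH, II.11.3]). Metric completion also preserves it [BH, II.3.11].
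* **(K)** The dimension of a CAT($\kappa$) space is the supremum of the topological dimensions of its compact subsets [K, Theorem A].
* **(L)** An ultralimit of CAT($\kappa$) spaces of dimension $\le m$ has dimension $\le m$ [L, Lemma 11.1].
* **(BL)** Let $X$ be an $n$-dimensional CAT(1) space. Every point has an antipode in any given copy of $\mathbb S^n$ in $X$. If every point lies in such a copy, then $X$ is geodesically complete [BL, Lemma 2.1 and the remark following it]. If $X$ is $n$-rolling and has a nonempty relatively compact open subset, then it is a building [BL, Theorem 1.6].
* **(HW)** A compact metric space that is a countable union of closed sets of topological dimension $\le m$ has topological dimension $\le m$. If a compact metric space has topological dimension $<k$, then every continuous map from it to $\mathbb R^k$ is a uniform limit of continuous maps omitting $0$. The topological dimension of a compact metric space is at most its Hausdorff dimension [HW, Chapters III, VI, VII].

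## 3. The construction

Write $\mathcal C=\mathcal C(\kappa,m)$ and $\mu=2^\tau$. Then $\mu^\tau=\mu^{\aleph_0}=\mu$ and $\tau^+\le\mu$.

Nonempty closed convex subsets of members of $\mathcal C$ belong to $\mathcal C$. Conversely, an isometric copy of one member inside another is closed and convex, by completeness and uniqueness of geodesics of length $<D$.

**Lemma 1.**

(a) *Let $A,X_i\in\mathcal C$, and let $e_i:A\to X_i$ be isometric embeddings. Glue the $X_i$ along $A$, and replace the glued metric $d$ by $\min\{d,D\}$. The resulting space $Z$ belongs to $\mathcal C$ and contains each $X_i$ isometrically.*

(b) *The completion of the union of a chain of members of $\mathcal C$ under isometric inclusions belongs to $\mathcal C$.*

*Proof.* (a) Truncation changes neither the metrics of the $X_i$ nor the geodesics of length $<D$. It also does not change distances within triangles of perimeter $<2D$. So the CAT($\kappa$) condition follows from (R).

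A Cauchy sequence in $Z$ either has a subsequence in one $X_i$, or has distance to $A$ tending to $0$. In both cases it converges.

The sets $X_i\setminus A$ are open and pairwise disjoint, so a compact subset of $Z$ is covered by countably many $X_i$. Hence $\dim Z\le m$ by (K) and (HW).

(b) Any three points of the union lie in one member of the chain, which is convex in all later members. So the union, and hence its completion, satisfies the CAT($\kappa$) condition.

A compact subset $K$ of the completion lies in the closure of the union of a nondecreasing sequence $X_1\subset X_2\subset\cdots$ of members of the chain. Sending $x\in K$ to a sequence $x_j\in X_j$ converging to $x$ embeds $K$ isometrically in the ultralimit of the $X_j$, taken with a fixed base point. Now apply (L) and (K). ∎

A *partial symmetry* of $X\in\mathcal C$ is one of the following:

* an isometry between two nonempty closed convex subsets of $X$;
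* an isometric action of a group of cardinality $\le\tau$ on a nonempty closed convex subset of $X$. We call this subset both the domain and the range of the action.

A partial symmetry *covers* a set if its domain and its range both contain that set.

**Lemma 2.** *Let $X\in\mathcal C$ with $|X|\le\mu$, and let $\mathcal F$ be a family of at most $\mu$ partial symmetries of $X$. There is $X'\in\mathcal C$ with $X\subset X'$ and $|X'|\le\mu$, in which each member of $\mathcal F$ extends to a partial symmetry covering $X$.*

*Proof.* First consider one isometry $f:A\to B$. Take a copy $j:X\to\widetilde X$ of $X$, and glue $\widetilde X$ to $X$ by identifying $j(a)$ with $f(a)$ for $a\in A$. In the resulting space $Z$, the map $j:X\to Z$ is an isometric embedding extending $f$.

Apply the same step to $Z$ and $j^{-1}:\widetilde X\to X$. This gives $Z'\supset Z$ and an isometric embedding $h:Z\to Z'$ extending $j^{-1}$. Then $h^{-1}:h(Z)\to Z$ extends $f$. It covers $X$, because $h(Z)\supset h(\widetilde X)=X$.

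Next consider one action of a group $G$ on $A$. Glue the copies $\{g\}\times X$, for $g\in G$, along the embeddings $a\mapsto(g,g^{-1}a)$ of $A$. Identify $X$ with $\{1\}\times X$. The formula $g'\cdot(g,x)=(g'g,x)$ defines an isometric action on the glued space that extends the action on $A$.

By Lemma 1(a), these steps stay in $\mathcal C$, and they keep the cardinality at most $\mu$. Now well-order $\mathcal F$ and treat its members in turn, each as a partial symmetry of the current space. At limit stages, and at the end, take the completion of the union. It belongs to $\mathcal C$ by Lemma 1(b) and has cardinality at most $\mu^{\aleph_0}=\mu$. ∎

### Proof of Theorem A

A small complete metric space has at most $\mu$ points, and there are at most $\mathfrak c^\tau=\mu$ isometry classes of such spaces. Form $Y_0$ by gluing at one point all the $X_\lambda$ and one representative of each isometry class of small members of $\mathcal C$. Then $Y_0\in\mathcal C$ and $|Y_0|\le\mu$.

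A space of cardinality $\le\mu$ has at most $\mu$ partial symmetries with small domain, if we take groups to have underlying sets contained in $\tau$. Indeed, an isometry with small domain is determined by at most $\tau$ pairs of points. An action is determined by a group law and at most $\tau$ such isometries.

We build a chain $(Y_\alpha)_{\alpha<\tau^+}$ in $\mathcal C$ with $|Y_\alpha|\le\mu$. At stage $\beta$ we *register* all partial symmetries of $Y_\beta$ with small domain. For each $f$ registered at stage $\beta$, we also build successive extensions $f_\alpha$ for $\beta\le\alpha<\tau^+$, where $f_\beta=f$ and $f_\alpha$ is a partial symmetry of $Y_\alpha$.

* To pass from $\alpha$ to $\alpha+1$, apply Lemma 2 to $Y_\alpha$ and the current extensions $f_\alpha$ of everything registered so far. There are at most $\mu$ of these. We obtain $Y_{\alpha+1}$ and extensions $f_{\alpha+1}$ covering $Y_\alpha$.
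* At a limit ordinal $\alpha$, let $Y_\alpha$ be the completion of $\bigcup_{\gamma<\alpha}Y_\gamma$. For each previously registered $f$, the union of the $f_\gamma$ is a surjective isometry of this union, or an isometric action on it. Let $f_\alpha$ be its continuous extension to $Y_\alpha$.

Put $Y=\bigcup_{\alpha<\tau^+}Y_\alpha$, so that $|Y|\le\mu$. Since $\tau^+$ is regular and each $Y_\alpha$ is closed, every small subset of $Y$ lies in some $Y_\alpha$. This applies to Cauchy sequences, so $Y$ is complete. By Lemma 1(b), $Y\in\mathcal C$.

Property 1 holds by the choice of $Y_0$. Every partial symmetry $f$ of $Y$ with small domain is registered at some stage, and $\bigcup_\alpha f_\alpha$ extends it and covers $Y$. This proves 2 and 3.

Properties 1 and 2 give the following extension property.

> **(E)** If $Z\in\mathcal C$ is small and $A\subset Z$ is nonempty, closed and convex, then every isometric embedding $e:A\to Y$ extends to an isometric embedding of $Z$.

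To see this, choose an isometric embedding $j:Z\to Y$, extend $j(a)\mapsto e(a)$ to an isometry $g$ of $Y$, and take $g\circ j$.

For $x,y\in Y$, let $A_{xy}$ be the segment $[x,y]$ if $d(x,y)<D$, and the set $\{x,y\}$ if $d(x,y)=D$. This set is closed and convex, and it is isometric to a closed convex subset of $M^n_\kappa$. By (E), it lies in a copy of $M^n_\kappa$ for each finite $n\le m$. In particular $\dim Y=m$.

If $d(x,y)=d(x',y')$, there is an isometry $A_{xy}\to A_{x'y'}$ taking $(x,y)$ to $(x',y')$. So both transitivity statements in 4 follow from 2.

For 5, consider a star with countably infinitely many legs of length $\min\{1,D/2\}$. It belongs to $\mathcal C$. By (E), it embeds in $Y$ with its centre at any prescribed point. So no point has a compact neighbourhood. In particular $Y$ is not a spherical building, since interior points of chambers are manifold points.

Finally, let $\kappa=1$. Adding to $A_{xy}$ one point at distance $\pi$ from all its points gives a member of $\mathcal C$. By (E), any two points of $Y$ therefore have a common antipode. This fails in a join $Z_1*Z_2$ of nonempty spaces, because all antipodes of a point of $Z_i$ lie in $Z_i$. ∎

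### Proof of Corollary D

Take $Y$ from Theorem A with $\kappa=0$, $m=n$ and $\tau=\aleph_0$. By (E), every geodesic lies in an $n$-flat. Applying property 3 to a lattice of translations shows that every $n$-flat is periodic. By property 5, $Y$ is not a Riemannian manifold.

The space $Y$ contains a copy $H$ of hyperbolic $n$-space. In a Euclidean building, two geodesics issuing from one point have initial segments spanning a flat, possibly degenerate, triangle [KL, §4.4]. This fails in $H$, so $Y$ is not a building.

Suppose $Y=Z_1\times Z_2$, where neither factor is a point. Each $Z_i$ is CAT(0), and $Y$ contains the product of $Z_i$ with an interval. Thus $\dim Z_i<n$. By (K), the projection $P_i:H\to Z_i$ is not injective.

The map $P_i$ is $1$-Lipschitz and sends geodesics to geodesics of constant, possibly zero, speed. It is therefore constant on some line $\ell\subset H$. Every point of $H$ starts a ray whose distance to $\ell$ tends to zero. The image of this ray converges to the point $P_i(\ell)$, so it is constant and equal to that point. Hence both projections are constant on $H$, which is absurd. ∎

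## 4. Structure without local compactness

In this section $X$ is as in Theorem C. After rescaling, we may assume that $X$ is CAT(1). All balls have radius at most $1/2$, and are open unless stated otherwise. They are convex, and geodesics in them are unique and vary continuously with their endpoints. Local geodesics of length $\le\pi$ are geodesics.

We work inside a ball $\Omega$. For $p\in\Omega$, the function $d_p=d(p,\cdot)$ is convex on $\Omega$. For $p,z\ne x$, put
$$c_x(p,z)=\cos\angle_x(p,z).$$
By the first variation formula, the initial slope of $d_p$ along $[x,z]$ is $-c_x(p,z)$. For distinct $p,y,z\in\Omega$, convexity therefore gives
$$-c_y(p,z)\ \le\ \frac{d_p(z)-d_p(y)}{d(y,z)}\ \le\ c_z(p,y).\tag{1}$$
If $x$ is an interior point of $[p,q]$ and $z\ne x$, then $\angle_x(p,z)+\angle_x(q,z)\ge\pi$. Hence
$$c_x(p,z)+c_x(q,z)\le0.\tag{2}$$

Throughout, we fix $\varepsilon=10^{-n-2}$.

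### 4.1. Two comparison lemmas

**Lemma 3.** *For each $r\in(0,1/4]$ there is $\delta(r)>0$ with the following property. If $y,z,y',z'\in\Omega$ satisfy $y\ne z$, $d(y,y')=d(z,z')=r$ and $d(y',z')<\delta(r)$, then*
$$c_y(y',z)+c_z(z',y)\ge-\varepsilon.$$

*Proof.* Choose $\delta(r)<r$ so small that comparison with $\mathbb S^2$ gives $\angle_z(y',z')\le\varepsilon$. Note that $y'\ne z$. By (1) with $p=y'$, we have $c_y(y',z)+c_z(y',y)\ge0$. By the triangle inequality for angles, $|c_z(y',y)-c_z(z',y)|\le\varepsilon$. ∎

The next lemma bounds the dimension from below using data at one point. It requires no information about the angles between the $q_i$, or about the branching of geodesics.

**Lemma 4.** *Let $x$ be an interior point of segments $[p_i,q_i]\subset\Omega$, for $1\le i\le k$. Suppose that*
$$c_x(p_i,p_j)>-10^{-k}\quad\text{and}\quad c_x(q_i,p_j)>-10^{-k}\qquad\text{for all } i<j.$$
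*Then $\dim X\ge k$.*

*Proof.* Put $\eta=10^{-k}$, and define
$$a_i=d_{p_i}-d_{p_i}(x),\qquad b_i=d_{q_i}-d_{q_i}(x).$$
These functions are convex and $1$-Lipschitz on $\Omega$. The triangle inequality gives $a_i+b_i\ge0$.

Let $u_j\in[x,p_j]$ be the point at distance $r$ from $x$. Then $a_i(u_i)=-r$. By first variation, we can fix $r>0$ so small that
$$a_i(u_j)\le\eta r\quad\text{and}\quad b_i(u_j)\le\eta r\qquad\text{for all } i<j.$$

Put $s_i=10^{i-k}$, so that $10\eta\le s_i\le1$, and let $Q=\prod_{i=1}^k[0,s_i]$. Define continuous maps $\varphi_i:Q\to\Omega$ by downward induction. Set $\varphi_{k+1}\equiv x$, and let $\varphi_i(t)$ be the point a fraction $t_i$ of the way from $\varphi_{i+1}(t)$ to $u_i$. All these points lie within distance $r$ of $x$. Hence
$$d(\varphi_1(t),\varphi_i(t))\le2r(s_1+\dots+s_{i-1})\le\tfrac29rs_i.$$

The convex set $\{a_i\le\eta r,\ b_i\le\eta r\}\subset\Omega$ contains $x$ and all $u_j$ with $j>i$. So it contains $\varphi_{i+1}(Q)$. Since $a_i\ge-b_i$, it follows that
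$$|a_i\circ\varphi_{i+1}|\le\eta r\le\tfrac1{10}rs_i.$$
If $t_i=0$, this gives $a_i(\varphi_i(t))\ge-\frac1{10}rs_i$. If $t_i=s_i$, convexity gives
$$a_i(\varphi_i(t))\le(1-s_i)\eta r-s_ir\le-\tfrac9{10}rs_i.$$

On the compact set $K=\varphi_1(Q)$, define $G:K\to\mathbb R^k$ by $G_i=\frac12+\frac{a_i}{rs_i}$. Since $\frac25-\frac29>\frac16$, the estimates above show that
$$G_i\circ\varphi_1>\tfrac16\ \text{ on }\{t_i=0\},\qquad G_i\circ\varphi_1<-\tfrac16\ \text{ on }\{t_i=s_i\}.$$
If $G':K\to\mathbb R^k$ is continuous and uniformly within $1/6$ of $G$, then $G'\circ\varphi_1$ has a zero by the Poincaré–Miranda theorem. By (HW), $K$ has topological dimension at least $k$. Now apply (K). ∎

### 4.2. Almost affine distance functions

Let $V\subset\Omega$ be a ball and let $p\in\Omega\setminus V$. We call $d_p$ *almost affine on $V$* if, for all distinct $y,z\in V$ and every interior point $w$ of $[y,z]$,
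$$\frac{d_p(y)-d_p(w)}{d(y,w)}+\frac{d_p(z)-d_p(w)}{d(z,w)}\le\varepsilon.\tag{3}$$
This has two consequences. Letting $w\to y$ and using (1), we get
$$0\le c_y(p,z)+\frac{d_p(z)-d_p(y)}{d(y,z)}\le\varepsilon\qquad\text{for distinct }y,z\in V.\tag{4}$$
If $w\in V$ is an interior point of a segment $[a,b]\subset\Omega$, let $y,z\to w$ from opposite sides along this segment. Together with (2), this gives
$$-\varepsilon\le c_w(p,a)+c_w(p,b)\le0.\tag{5}$$

**Lemma 5.** *Suppose that $\Omega$ contains no separated set of cardinality $\mathfrak c$. Let $p\in\Omega$, and let $W\subset\Omega\setminus\{p\}$ be nonempty and open. Then $d_p$ is almost affine on some ball in $W$.*

*Proof.* Choose a ball $B(o,2r)\subset W$ with $r\le1/4$. For each $y\in B(o,r)$, extend $[p,y]$ beyond $y$ by length $r$, and call the new endpoint $y'$. Then $y'\in W$.

Call a pair of distinct points $y,z\in B(o,r)$ *bad* if (3) fails for some interior point $w$ of $[y,z]$. This condition is symmetric. It is also open, since geodesics vary continuously.

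We claim that $d(y',z')\ge\delta(r)$ for every bad pair. The left side of (3) is at most the total increase of the slope of $d_p$ along $[y,z]$, which is $c_y(p,z)+c_z(p,y)$. If $d(y',z')<\delta(r)$, then (2) and Lemma 3 give
$$c_y(p,z)+c_z(p,y)\le-c_y(y',z)-c_z(z',y)\le\varepsilon,$$
so the pair is not bad. This proves the claim.

Suppose that every ball in $B(o,r)$ contains a bad pair. Starting with $B_\emptyset=B(o,r)$, use openness to choose balls $B_s$, indexed by finite binary words $s$, such that:

* $B_s$ has radius at most $2^{-|s|}$;
* the closures of $B_{s0}$ and $B_{s1}$ lie in $B_s$;
* every pair in $B_{s0}\times B_{s1}$ is bad.

By completeness, each infinite binary word $\sigma$ determines a point $y_\sigma\in\bigcap_jB_{\sigma|j}$. Distinct words give a bad pair. By the claim, the points $y'_\sigma$ form a separated subset of $\Omega$ of cardinality $\mathfrak c$, a contradiction. So some ball in $B(o,r)$ contains no bad pair. ∎

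### 4.3. Proof of Theorem C(1)

Let $U$ be a nonempty open set containing no separated set of cardinality $\mathfrak c$, and choose $\Omega\subset U$.

A *$k$-frame* consists of a ball $V\subset\Omega$ and points $p_1,\dots,p_k\in\Omega\setminus V$ such that each $d_{p_i}$ is almost affine on $V$ and
$$|c_x(p_i,p_j)|\le2\varepsilon\qquad\text{for all }x\in V,\ i\ne j.\tag{6}$$
The ball $\Omega$ itself is a $0$-frame.

Given a $k$-frame and $x\in V$, extend each $[p_i,x]$ slightly beyond $x$ to a point $q_i\in V$. Applying (5) to $d_{p_j}$ along $[p_i,q_i]$ gives
$$|c_x(q_i,p_j)|\le3\varepsilon\qquad\text{for }i\ne j.\tag{7}$$
Since $3\varepsilon<10^{-n-1}$, Lemma 4 shows that there is no $(n+1)$-frame, and hence no larger frame.

Choose a $k$-frame with $k\le n$ maximal, and put
$$F=(d_{p_1},\dots,d_{p_k}):V\to\mathbb R^k.$$

**$F$ is bi-Lipschitz.** It is clearly Lipschitz. Suppose that $\|F(y)-F(z)\|_\infty<\varepsilon\,d(y,z)$ for some $y,z\in V$. Then
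$$W=\{x\in V:\ \|F(x)-F(z)\|_\infty<\varepsilon\,d(x,z)\}$$
is open and nonempty, and does not contain $z$. By (4), $|c_x(p_i,z)|\le2\varepsilon$ for all $x\in W$ and all $i$. By Lemma 5, $d_z$ is almost affine on some ball in $W$. This ball, with the points $p_1,\dots,p_k,z$, is a $(k+1)$-frame. That contradicts maximality.

If $k=0$, we have shown that $V$ is a single point, and we are done. Assume now that $k\ge1$.

**$F(V)$ is open.** Take a closed ball $\overline B(x,\rho)\subset V$ and $v\in\mathbb R^k$ with $\|F(x)-v\|_1<\rho/2$. Put $h=\|F-v\|_1$. Ekeland's variational principle, applied on the complete space $\overline B(x,\rho)$, gives a point $w$ with
$$h(w)+\tfrac12d(x,w)\le h(x),\qquad h(w')\ge h(w)-\tfrac12d(w,w')\quad\text{for all }w'\in\overline B(x,\rho).$$
The first inequality implies $d(x,w)<\rho$.

Suppose that $F_i(w)\ne v_i$ for some $i$. If $F_i(w)>v_i$, move from $w$ towards $p_i$. Otherwise, move along an extension of $[p_i,w]$ beyond $w$. By (6) and (7) at $w$, the function $h$ decreases at initial rate at least $1-3\varepsilon(k-1)>1/2$. This contradicts the second inequality. Hence $F(w)=v$, and $F(V)$ is open. ∎

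### 4.4. Proof of Theorem C(2)

Call a subset of $X$ *good* if it is a countable union of sets that embed bi-Lipschitzly in $\mathbb R^n$. Call a nonempty set *thick* if none of its nonempty relatively open subsets is good.

Every set $S$ that is not good contains a thick set. Indeed, the union of the good relatively open subsets of $S$ is good by the Lindelöf property, and its complement in $S$ is thick.

We show that every ball $B=B(o,1/4)$ is good. Suppose not, and put $\Omega=B(o,1/2)$. For $k=0,\dots,n+1$ we construct a thick set $A\subset B$, points $p_1,\dots,p_k\in B\setminus A$, and maps $q_1,\dots,q_k:A\to\Omega$, not necessarily continuous, such that:

* **(i)** each $x\in A$ is an interior point of $[p_i,q_i(x)]$;
* **(ii)** $c_x(q_i(x),z)+c_z(q_i(z),x)\ge-\varepsilon$ for distinct $x,z\in A$;
* **(iii)** $c_x(p_i,p_j)\ge-2\varepsilon$ and $c_x(q_i(x),p_j)\ge-2\varepsilon$ for $x\in A$ and $i<j$.

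For $k=0$, take any thick subset of $B$. Suppose the data are given for some $k\le n$. Since $A$ is not good, the Lipschitz map $F=(d_{p_1},\dots,d_{p_k})$ is not bi-Lipschitz on $A$. So there is $z\in A$ for which
$$W=\{x\in A:\ \|F(x)-F(z)\|_\infty<\varepsilon\,d(x,z)\}$$
is nonempty. This set is relatively open in $A$, hence not good. It does not contain $z$.

Let $x\in W$ and $i\le k$. By (1),
$$c_x(p_i,z)\ge-\varepsilon\quad\text{and}\quad c_z(p_i,x)\ge-\varepsilon.$$
The second inequality and (2) give $c_z(q_i(z),x)\le\varepsilon$. Then (ii) gives $c_x(q_i(x),z)\ge-2\varepsilon$. Thus (iii) holds on $W$ with $p_{k+1}=z$.

For $x\in W$, extend $[z,x]$ beyond $x$ by length $1/4$, and call the endpoint $q_{k+1}(x)\in\Omega$. By separability, $\Omega$ is covered by countably many sets of diameter less than $\delta(1/4)$. The preimage under $q_{k+1}$ of one of them is not good, so it contains a thick set $A'\subset W$. By Lemma 3, (ii) holds on $A'$ for $i=k+1$. Replacing $A$ by $A'$ completes the induction.

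For $k=n+1$, Lemma 4 applied at any point of $A$ gives $\dim X\ge n+1$, a contradiction. So every ball of radius $1/4$ is good. By separability, $X$ is good.

Since $X$ is complete, a bi-Lipschitz embedding of a subset into $\mathbb R^n$ extends to a bi-Lipschitz embedding of its closure, with closed image. That closure is therefore $\sigma$-compact. This gives the required countable cover by compact sets, and shows that the Hausdorff dimension is at most $n$. It is at least $n$ by (K) and (HW). ∎

## 5. Proof of Theorem B

**(1)** Let $X$ be $n$-rolling of dimension $n$. It contains a copy of $\mathbb S^n$, so every point has an antipode by (BL). Hence every point lies in a copy of $\mathbb S^n$, and $X$ is geodesically complete, again by (BL).

An open set of density $<\mathfrak c$ contains no separated set of cardinality $\mathfrak c$. By Theorem C(1), $X$ has a manifold point, and hence a nonempty relatively compact open subset. The last statement of (BL) shows that $X$ is a building.

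**(2)** The two lower bounds follow from part 1 and from Theorem C(1), respectively. Both are attained by the space of Theorem A with $\kappa=1$, $m=n$ and $\tau=\aleph_0$.

**(3)** We first check that such a space $X$ is geodesically complete. This is vacuous if $X$ has no nonconstant geodesic. Otherwise, fix a segment of length $2r<D$. By two-point homogeneity and uniqueness of geodesics, every oriented segment of length at most $r$ is the image, under an isometry of $X$, of a subsegment ending at the midpoint of the fixed one. It therefore extends by length $r$. Repeating this in both directions proves geodesic completeness.

By Theorem C(1), $X$ has a manifold point. By homogeneity, every point is one. ∎
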